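\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\theta}{\vartheta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\mathsf{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The number of stationary measures for self-stabilizing processes with nonlinear interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the invariant measures of a self-stabilizing diffusion in a symmetric double-well potential $V$, when the interaction potential $F$ is a convex polynomial of degree at least four. If $V$ and $F$ are quartic, we obtain the whole phase diagram: there are exactly three invariant measures below an explicit noise intensity, and exactly one from that intensity on. If only $F$ is quartic, there are exactly three for small noise, whatever the shape of the wells. Neither statement extends to higher degrees. The quartic double well can carry arbitrarily many symmetric invariant measures. Moreover, even when $V''$ and $F''$ are convex, uniqueness and non uniqueness can alternate as often as one wishes when the noise increases.
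\end{abstract}
\medskip

{\bf Key words and phrases:} self-stabilizing diffusion; stationary measures; double-well potential; phase transition; GHS inequality; Laplace's method.\par\medskip

{\bf AMS subject classifications:} primary 60H10; secondary 60J60, 60G10, 82B26.

\section{Introduction}
Our purpose is to determine the number of invariant probability measures of the one-dimensional self-stabilizing diffusion
\begin{equation}\label{eq:sde}
dX_t=\sqrt{\epsilon}\,dB_t-\big(V'+F'\ast u_t\big)(X_t)\,dt,\qquad u_t=\mathrm{Law}(X_t),
\end{equation}
when the attraction $F'$ is not linear. Here $V$ is an even double-well potential with minima at $\pm a$, and $F$ is an even convex polynomial. The equation describes one particle of a large mean-field system in which all particles move in the landscape $V$ and attract each other.

Herrmann and Tugaut \cite{HT1} proved that \eqref{eq:sde} has at least three invariant measures for small $\epsilon$, provided that
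\begin{equation}\label{eq:HT}
\sum_{p\ge0}\frac{|F^{(p+2)}(a)|}{p!}\,a^p<F''(0)+V''(a).
\end{equation}
They also showed that there are exactly three for small $\epsilon$ if $F'$ is linear and $V''$ is convex.

The linear case is now well understood. For quartic $V$, Dawson \cite{Daw} had found a critical intensity with three invariant measures below it and one above it. Tugaut \cite{T14} extended this to even polynomials $V$ whose only negative coefficient is that of $x^2$, and Alecio \cite{Ale} showed that a general symmetric double well never has more than three. These proofs use the fact that the mean is the only unknown in the self-consistency equation.

For nonlinear $F'$ several moments are coupled. Assuming $V''$ and $F''$ convex, Herrmann and Tugaut studied the small noise limits of invariant measures \cite{HT2} and the uniqueness of the measure with a given limit \cite{HT3}. In that setting Tugaut \cite{T13} removed \eqref{eq:HT}. He obtained exactly three invariant measures for small $\epsilon$ when $V''(0)+F''(0)>0$, and also when $V''(0)+F''(0)<0$ under a restriction on the degrees or on the free energy. See \cite{T14} for the regimes of small and large noise, and Hu and Liu \cite{HL} for abstract bifurcation criteria. We know of no polynomial $F$ of degree at least four for which the invariant measures have been counted at every noise intensity.

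It is natural to ask whether Dawson's phase diagram persists for nonlinear attraction. We prove that it does for quartic potentials, and that it fails in general.
\begin{itemize}
\item If $V$ and $F$ have degree four, there is an explicit $\epsilon_c$ such that \eqref{eq:sde} has exactly three invariant measures for $\epsilon<\epsilon_c$ and exactly one for $\epsilon\ge\epsilon_c$. No smallness of the coefficients is required (Theorem \ref{thm:diagram}).
\item If $F$ has degree four, there are exactly three invariant measures for small $\epsilon$ for every double well $V$. Neither \eqref{eq:HT} nor the convexity of $V''$ is needed (Theorem \ref{thm:quartic}).
\item In any degree, the same holds if $V''+F''(0)\ge0$, or if $V''$ and $F''$ are both convex (Theorem \ref{thm:general}, which completes the results of \cite{T13}). Neither convexity assumption can be dropped. The count can exceed three for $F(x)=x^6$, and it can be arbitrarily large for quartic $V$ (Theorem \ref{thm:many}).
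\item Even for the potentials $V$ of \cite{T14} and for $F$ with nonnegative coefficients, there need not be a single critical intensity. At finitely many given intensities, the number of invariant measures can be prescribed to be one or three at will (Theorem \ref{thm:pattern}).
\end{itemize}
We leave open whether the convexity of $V''$ and $F''$ forces at most three invariant measures at every intensity.

The paper is arranged as follows. After the assumptions, Section 2 collects properties valid in every degree. Section 3 treats quartic interactions through a function of one variable, and Section 4 treats higher degrees. Two versions of Laplace's method are proved in the Appendix.

\subsection{Main assumptions}
The confining potential satisfies:
\begin{description}
\item[(V-1)] $V$ is smooth and even, and $V(0)=0$.
\item[(V-2)] $V'$ vanishes exactly at $-a$, $0$ and $a>0$. Moreover $V''(0)<0$ and $V''>0$ on $[a,\infty)$.
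\item[(V-3)] $V''(x)\to\infty$ as $|x|\to\infty$, and $V(x)\ge C_4x^4-C_2x^2$ with $C_2,C_4>0$.
\item[(V-4)] $V''$ has at most polynomial growth.
\end{description}
The interaction potential satisfies:
\begin{description}
\item[(F-1)] $F$ is an even convex polynomial of degree $2n\ge4$, and $F(0)=0$.
\item[(F-2)] $F'$ is convex on $\R_+$.
\end{description}
These are the assumptions of \cite{HT1}, except that the linear case is left aside and the growth bound concerns $V''$ rather than $V'$. We set
\[
\theta=\sup_{\R}(-V''),\qquad \alpha=F''(0),\qquad F_0(x)=F(x)-\frac{\alpha}{2}x^2,\qquad T=\frac{\epsilon}{2}.
\]
By (F-1) and (F-2), $F_0'$ is strictly increasing and $F'$ is strictly convex on $\R_+$. In particular
\begin{equation}\label{eq:trap}
0<2F(\ell)<\ell F'(\ell)\qquad\text{for all }\ell>0.
\end{equation}

\section{General properties of the invariant measures}
For a probability measure $\mu$ with a finite moment of order $2n$, let
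\[
W_\mu=V+F\ast\mu,\qquad G_T(\mu)(dx)=\frac{e^{-W_\mu(x)/T}\,dx}{\int e^{-W_\mu(y)/T}\,dy}.
\]
As in \cite{HT1}, invariant measures are sought among the laws having enough moments for \eqref{eq:sde} to be well posed. By \cite[Section 2]{HT1} they are exactly the solutions of
\begin{equation}\label{eq:fix}
\mu=G_T(\mu),
\end{equation}
and we work with this equation only. Since $W_\mu''\ge V''$, its solutions have moments of all orders. Replacing $(V,F,T)$ by $(cV(\lambda\,\cdot),cF(\lambda\,\cdot),cT)$, with $c,\lambda>0$, merely dilates the solutions. We call this operation \emph{scaling}.

We write $\mu_j\Rightarrow\mu$ if $\mu_j\to\mu$ weakly and each moment stays bounded. Integrals of continuous functions of polynomial growth then converge. A \emph{limit measure} is such a limit of invariant measures along a sequence $T_j\to0$.

\begin{lem}\label{lem:compact}
Every invariant measure satisfies $\int V'd\mu=0$. If $\mu_j$ is invariant at $T_j\to0$, then $\mu_j\Rightarrow\mu_*$ along a subsequence, and $\mu_*$ is carried by the global minimizers of $W_{\mu_*}$.
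\end{lem}
\begin{proof}
Let $X,X'$ be independent with law $\mu$. For a polynomial $f$, integration by parts and the oddness of $F'$ give
\begin{equation}\label{eq:ibp}
T\,\E f'(X)=\E[f(X)V'(X)]+\tfrac12\E\big[(f(X)-f(X'))F'(X-X')\big].
\end{equation}
The choice $f=1$ proves the first claim. For $f(x)=x^{2k-1}$ the last term is nonnegative. Since $xV'(x)\ge x^2-C$, we get
\[
\E X^{2k}\le\big(C+(2k-1)T\big)\E X^{2k-2}.
\]
So each moment is bounded for $T\le1$, and a subsequence converges. Lemma \ref{lem:laplace}(a) gives the last claim.
\end{proof}

The next lemma compares two invariant measures. Its first part is a form of displacement convexity, see \cite{CMV}.

\begin{lem}\label{lem:compare}
Let $\mu_1,\mu_2$ be invariant at the same $T$, with quantile functions $X_1,X_2:(0,1)\to\R$. Let $\xi=X_1-X_2$.
\begin{enumerate}
\item[(a)] We have $\alpha\Var(\xi)\le\theta\int_0^1\xi^2$. This also holds for $V=0$, with $\theta=0$.
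\item[(b)] If $\alpha\ge\theta$ and $\int_0^1\xi\le0$, then $\xi\le0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r_i=1/X_i'$, which is the density of $\mu_i$ at the point $X_i$. It tends to zero at $0$ and $1$, and $Tr_i'=-W_{\mu_i}'(X_i)$. Put $\Delta=T(r_2-r_1)'$, so that $\int_0^1\Delta=0$. The function $r_2-r_1$ has the sign of $\xi'$. It is therefore nonnegative at the left end of each component of $\{\xi>t\}$, and nonpositive at the right end. Hence
\begin{equation}\label{eq:level}
\int_{\{\xi>t\}}\Delta=-\int_{\{\xi\le t\}}\Delta\le0\qquad\text{for all }t\in\R.
\end{equation}
Integrating in $t$ gives $\int\xi\Delta\le0$. On the other hand,
\[
\Delta(s)=V'(X_1(s))-V'(X_2(s))+\alpha\Big(\xi(s)-\int_0^1\xi\Big)+\int_0^1R(s,s')\,ds',
\]
where $R(s,s')=F_0'(X_1(s)-X_1(s'))-F_0'(X_2(s)-X_2(s'))$. The kernel $R$ is antisymmetric and has the strict sign of $\xi(s)-\xi(s')$. Thus $\iint\xi(s)R(s,s')\ge0$, and (a) follows from $V''\ge-\theta$.

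In case (b), suppose that the open set $A=\{\xi>0\}$ is not empty. Its complement has positive measure, and $V'(x)+\alpha x$ is nondecreasing. So $\int_A\Delta\ge\int_A\int_{A^c}R>0$, which contradicts \eqref{eq:level}.
\end{proof}

As in \cite{T13}, existence will come from the free energy. Let $\dist$ be the Wasserstein distance of order one on the set $\mathcal P_1$ of laws with a finite mean. Define
\[
\cE(\mu)=\int V\,d\mu+\frac12\iint F(x-y)\,\mu(dx)\mu(dy),\qquad
\Upsilon_T(\mu)=\cE(\mu)+T\int\mu\log\mu,
\]
with $\Upsilon_T(\mu)=\infty$ if $\mu$ has no density or if $\cE(\mu)=\infty$.

\begin{lem}\label{lem:var}
\begin{enumerate}
\item[(a)] $\Upsilon_T$ has a minimizer in $\mathcal P_1$, and a minimizer among symmetric laws. Both are invariant.
\item[(b)] There are invariant measures $\mu_T^\pm$ such that $\mu_T^\pm\Rightarrow\delta_{\pm a}$ as $T\to0$.
\item[(c)] Let $\rho$ be symmetric with finite support, and let $R>0$. Suppose that $\cE(\mu)>\cE(\rho)$ for every symmetric $\mu$ with $\dist(\mu,\rho)=R$. Then for all small $T$ there is a symmetric invariant measure at distance less than $R$ from $\rho$.
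\end{enumerate}
\end{lem}
\begin{proof}
The quantity $\int\mu\log\mu+\int x^2d\mu+\log\sqrt\pi$ is a relative entropy, so it is nonnegative and lower semicontinuous. With (V-3), this shows that $\Upsilon_T$ has compact sublevel sets in $\mathcal P_1$. It thus attains its minimum on every closed set.

Let $\mu$ be a local minimizer with finite free energy, in $\mathcal P_1$ or among symmetric laws. In the second case $G_T(\mu)$ is symmetric too. By convexity of the entropy,
\[
\Upsilon_T\big((1-s)\mu+sG_T(\mu)\big)\le\Upsilon_T(\mu)-sT\int\log\frac{d\mu}{dG_T(\mu)}\,d\mu+O(s^2).
\]
Hence $\mu=G_T(\mu)$, which proves (a).

Now let $\rho$ have finite support, and let $\rho_T$ be its convolution with the uniform law on $[-T,T]$. Then $\Upsilon_T(\rho_T)\to\cE(\rho)$. If $\mu_T$ minimizes $\Upsilon_T$ on a closed set containing $\rho_T$, then
\[
\cE(\mu_T)-T\int x^2d\mu_T\le\cE(\rho)+o(1).
\]
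So the second moments are bounded, and every limit point $\mu$ satisfies $\cE(\mu)\le\cE(\rho)$.

For (b), take $\rho=\delta_a$ and the set $\mathcal P_1$. The only possible limit points are $\delta_{\pm a}$, and we conclude by reflection and Lemma \ref{lem:compact}. For (c), take the symmetric laws in the closed ball of radius $R$ around $\rho$. No limit point lies on the sphere, so $\mu_T$ is a local minimizer for small $T$.
\end{proof}

We call a limit measure $\mu_*$ \emph{simple} if any two sequences of invariant measures which converge to $\mu_*$, along the same $T_j\to0$, eventually coincide.

Simplicity will be proved by contradiction, with the following notation. Let $\mu_1\ne\mu_2$ be invariant at $T\to0$, both converging to $\mu_*$. We omit the index of the sequence. The polynomial $P=W_{\mu_1}-W_{\mu_2}$ is not constant and has degree less than $2n$. Put $\|P\|=\max_{[-1,1]}|P'|$. For an interval $I$ and $s\in[0,1]$, let $\pi_s^I$ be $G_T(s\mu_1+(1-s)\mu_2)$ conditioned on $I$. Differentiation in $s$ gives
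\begin{equation}\label{eq:interp}
\int f\,d(\pi_1^I-\pi_0^I)=-\frac1T\int_0^1\Cov_{\pi_s^I}(f,P)\,ds.
\end{equation}
Suppose that $I$ is $\R$ or a closed half-line, and that $W_{\mu_*}$ has a unique minimizer $x_*$ on $I$, interior and nondegenerate. Lemma \ref{lem:laplace} concerns arbitrary sequences, so it holds uniformly in $s$. Expanding $P$ in monomials, we obtain for each polynomial $f$
\begin{equation}\label{eq:response}
\int f\,d(\pi_1^I-\pi_0^I)=-\frac{f'(x_*)P'(x_*)}{W_{\mu_*}''(x_*)}+o(\|P\|).
\end{equation}

\begin{prop}\label{prop:outlying}
The limit measures $\delta_{a}$ and $\delta_{-a}$ are simple.
\end{prop}
\begin{proof}
The function $W_{\delta_a}=V+F(\cdot-a)$ has the unique minimizer $a$. We apply \eqref{eq:response} with $I=\R$ and $f=F'(x-\cdot)$. Locally uniformly in $x$,
\[
P'(x)=\frac{F''(x-a)}{V''(a)+\alpha}\,P'(a)+o(\|P\|).
\]
Since $V''(a)>0$, the choice $x=a$ gives $P'(a)=o(\|P\|)$. Then $\|P\|=o(\|P\|)$, which is absurd. The case of $\delta_{-a}$ follows by reflection.
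\end{proof}

\section{The quartic interaction case}
In this section $F(x)=\frac\beta4x^4+\frac\alpha2x^2$, with $\beta>0$ and $\alpha\ge0$.

\subsection{Reduction to one variable}
Equation \eqref{eq:fix} involves three unknown moments. It was observed in \cite[Section 4.2]{HT1} that for symmetric measures the equation for the second moment is monotone. We extend this by showing that, once the mean is fixed, the two other unknowns solve a concave problem. Let
\[
U(x)=V(x)+\frac\beta4(x-m)^4+\frac A2(x-m)^2-h(x-m),
\]
and define
\[
\Psi(m,A,h)=-T\log\int e^{-U(m+y)/T}dy-\frac{(A-\alpha)^2}{12\beta},\qquad
\Phi(m)=\max_{A,h\in\R}\Psi(m,A,h).
\]
The function $\Psi$ is $\mathcal C^2$, and its Hessian in $(A,h)$ is negative definite. Restricting the integral to $[1,2]$ or to $[-2,-1]$ gives
\[
\Psi(m,A,h)\le C(m)+2|A|-|h|-\frac{(A-\alpha)^2}{12\beta}.
\]
So there is a unique maximizer, and it is a $\mathcal C^1$ function of $(m,T)$ by the implicit function theorem. From now on $(A,h)$ denotes this maximizer. Let $X$ have the law $\mu_m\propto e^{-U/T}dx$, and put $Y=X-m$ and $\sigma^2=\E Y^2$. The maximizer is characterized by
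\begin{equation}\label{eq:foc}
\E Y=0,\qquad A=\alpha+3\beta\sigma^2.
\end{equation}

\begin{lem}\label{lem:reduce}
The map $m\mapsto\mu_m$ is a bijection from the critical points of $\Phi$ onto the invariant measures. The function $\Phi$ is even, of class $\mathcal C^2$, and tends to $+\infty$ at infinity. Moreover $\Phi'(m)=\E V'(X)$ and
\begin{equation}\label{eq:second}
\Phi''(m)=\max_{r,s\in\R}\Big\{\E V''(X)-\frac1T\Var\big(V'(X)+rY^2+sY\big)-\frac{2r^2}{3\beta}\Big\}.
\end{equation}
\end{lem}
\begin{proof}
We have $\Psi(-m,A,-h)=\Psi(m,A,h)$, so $\Phi$ is even. By dominated convergence $\Phi(m)\ge\Psi(m,\alpha,0)\to\infty$. Next, $\Phi'=\partial_m\Psi=\E V'(X)$. The number $\Phi''$ is the Schur complement of the $(A,h)$ block in the Hessian of $\Psi$. It is therefore the largest second derivative of $\Psi$ in a direction $(1,2r,-s)$, which is \eqref{eq:second}.

For any law $\mu$ with mean $m$ and central moments $c_2,c_3$,
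\[
F\ast\mu(m+y)=\frac\beta4y^4+\frac{\alpha+3\beta c_2}{2}\,y^2-\beta c_3\,y+\text{const}.
\]
By \eqref{eq:foc}, an invariant measure with mean $m$ must be $\mu_m$. Furthermore $\mu_m$ is invariant if and only if $h=\beta\E Y^3$. Finally $\E U'(X)=0$ gives $h-\beta\E Y^3=\Phi'(m)$.
\end{proof}

We shall estimate \eqref{eq:second} from both sides with the random variable
\[
\chi=U'(X)-\frac{T}{\sigma^2}\,Y.
\]
Integration by parts gives $\E[\chi f(Y)]=T\big(\E f'(Y)-\E[Yf(Y)]/\sigma^2\big)$. So $\chi$ is orthogonal to $1$ and to $Y$, and
\begin{equation}\label{eq:chi}
\E\chi^2=T\Big(\E U''(X)-\frac{T}{\sigma^2}\Big).
\end{equation}

\subsection{The set of invariant measures for small noise}
\begin{lem}\label{lem:stable}
If $\Phi''(m)\ge0$, then $\E V''(X)\ge0$ and $\E Y^4\le2T/\beta$.
\end{lem}
\begin{proof}
The first inequality is immediate from \eqref{eq:second}. For the second, note that $V'(X)+rY^2+sY$ differs from $\chi+rY^2-\beta Y^3$ by an affine function of $Y$. Its variance is thus at least
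\[
\E\chi^2+2\E\big[\chi(rY^2-\beta Y^3)\big]
=T\Big(\E U''(X)-6\beta\sigma^2-\frac{T+2r\E Y^3-2\beta\E Y^4}{\sigma^2}\Big).
\]
By \eqref{eq:foc}, $\E U''(X)=\E V''(X)+\alpha+6\beta\sigma^2$. We insert this in \eqref{eq:second} and maximize over $r$. Since $(\E Y^3)^2\le\sigma^2\E Y^4$, we obtain
\[
\sigma^2\Phi''(m)\le T-\alpha\sigma^2-2\beta\E Y^4+\frac{3\beta}{2}\,\frac{(\E Y^3)^2}{\sigma^2}\le T-\frac\beta2\,\E Y^4.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:quartic}
If $F$ has degree four and $V$ satisfies (V-1)--(V-4), then \eqref{eq:sde} has exactly three invariant measures for all small $\epsilon$.
\end{thm}
\begin{proof}
Lemma \ref{lem:var} provides three invariant measures. Consider critical points of $\Phi$ at which $\Phi''\ge0$, and let $T\to0$. By Lemmas \ref{lem:compact} and \ref{lem:stable}, the associated limit measures are Dirac masses $\delta_x$ with $V'(x)=0$ and $V''(x)\ge0$. So $x=\pm a$. By Proposition \ref{prop:outlying}, there are at most two such critical points for small $T$.

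Every other critical point is a strict local maximum. If there were two of them, then $\Phi$, which tends to $+\infty$ at infinity, would have three local minima. Hence $\Phi$ has at most three critical points.
\end{proof}

\subsection{The phase diagram for a quartic double well}
By scaling, every quartic double well reduces to $V(x)=\frac{x^4}4-\frac{x^2}2$. For $u\in\R$, set
\[
I_k(u)=\int_\R t^ke^{-t^4/4-ut^2/2}\,dt,\qquad M=\frac{I_2}{I_0},\qquad N=\frac{I_4}{I_2}.
\]

\begin{thm}\label{thm:diagram}
Let $V(x)=\frac{x^4}4-\frac{x^2}2$ and $F(x)=\frac\beta4x^4+\frac\alpha2x^2$, with $\beta>0$ and $\alpha\ge0$. The equation
\begin{equation}\label{eq:uc}
(1+\beta)\big((1+\beta)u-3\beta M(u)\big)=(\alpha-1)\big(3\beta M(u)+N(u)\big)
\end{equation}
has a unique real solution $u_c$. Let
\[
\epsilon_c=\frac{2(1+\beta)^3}{\big(3\beta M(u_c)+N(u_c)\big)^2}.
\]
For $\epsilon\ge\epsilon_c$ there is exactly one invariant measure. For $\epsilon<\epsilon_c$ there are exactly three, with means $0$ and $\pm m_\epsilon$. Moreover $m_\epsilon\to0$ as $\epsilon\uparrow\epsilon_c$.
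\end{thm}
\begin{proof}
Put $\gamma=1+\beta$. The main point is the inequality
\begin{equation}\label{eq:key}
\Phi''(m)-\frac{\Phi'(m)}{m}\ge2\Big(\frac\beta\gamma\Big)^3m^2\qquad\text{for all }m>0,\ T>0.
\end{equation}
Fix $m>0$ and let $Z=X-\beta m/\gamma$, so that $\E Z=m/\gamma$. This shift removes the quadratic term of $U'$: for some constants $b$ and $\ell$,
\[
U'(X)=\gamma Z^3+bZ-\ell.
\]
Thus $Z$ has a density $w(z)e^{\ell z/T}$ with $w$ even. Since $\E Z>0$, we have $\ell>0$ and $\E Z^3>0$.

\medskip\noindent
{\bf Step 1.} {\it We have $\E U''(X)-T/\sigma^2\le\gamma\,(3\E Z^2-\E Z^3/\E Z)$.}

This is a consequence of the GHS inequality \cite{EMN}. We give a direct proof by a sign change argument, in the spirit of \cite{T14,Ale}. Let $z_0=(\E Z^3/\E Z)^{1/2}$ and $q(z)=\gamma z(z^2-z_0^2)$, so that $\E q(Z)=0$. The function $k(z)=z\coth(\ell z/T)$ increases on $\R_+$. Therefore
\[
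\E[Zq(Z)]=2\int_0^\infty q(z)\big(k(z)-k(z_0)\big)\sinh(\ell z/T)\,w(z)\,dz\ge0.
\]
Now $U'(X)=q(Z)+(b+\gamma z_0^2)Y$, since both sides have mean zero. Hence $T=\E[YU'(X)]\ge(b+\gamma z_0^2)\sigma^2$. The claim follows from $\E U''(X)=3\gamma\E Z^2+b$.

\medskip\noindent
{\bf Step 2.} {\it Proof of \eqref{eq:key}.}

In \eqref{eq:second} we choose $r=-3\beta m/\gamma$. Then $V'(X)+rY^2$ and $\chi/\gamma$ both equal $Z^3$ up to affine terms. For a suitable $s$, the variable $V'(X)+rY^2+sY$ is thus $\chi/\gamma$ plus a constant. By \eqref{eq:chi},
\begin{equation}\label{eq:test}
\Phi''(m)\ge\E V''(X)-\frac1{\gamma^2}\Big(\E U''(X)-\frac T{\sigma^2}\Big)-\frac{6\beta m^2}{\gamma^2}.
\end{equation}
For every $c>0$,
\[
3\E(c+Y)^2-\frac{\E(c+Y)^3}{c}=2c^2-\frac{\E Y^3}{c}.
\]
We use this identity with $c=m$, and then with $c=m/\gamma$ together with Step 1:
\[
\E V''(X)-\frac{\Phi'(m)}m=2m^2-\frac{\E Y^3}m,\qquad
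\frac1{\gamma^2}\Big(\E U''(X)-\frac T{\sigma^2}\Big)\le\frac{2m^2}{\gamma^3}-\frac{\E Y^3}m.
\]
The third moments cancel in \eqref{eq:test}. As $\gamma^3-1-3\beta\gamma=\beta^3$, we obtain \eqref{eq:key}.

It follows that $\Phi'(m)/m$ is strictly increasing on $(0,\infty)$, with limit $\Phi''(0)$ at $0$, and that
\begin{equation}\label{eq:growth}
\frac{\Phi'(m)}{m}\ge\Phi''(0)+\Big(\frac\beta\gamma\Big)^3m^2.
\end{equation}
So there are exactly three invariant measures if $\Phi''(0)<0$, and exactly one otherwise.

\medskip\noindent
{\bf Step 3.} {\it The continuous function $T\mapsto\Phi''(0)$ changes sign.}

Let $m=0$ and $m_k=\E X^k$. The law of $X$ is symmetric, so $r=0$ is optimal in \eqref{eq:second}. Since $\chi$ is orthogonal to $Y$, our choice of $s$ is optimal too, and \eqref{eq:test} is an equality. Here $U'(x)=\gamma x^3+bx$, and
\begin{equation}\label{eq:sym}
b=\alpha-1+3\beta m_2,\qquad T=\gamma m_4+bm_2.
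\end{equation}
Therefore
\begin{equation}\label{eq:zero}
\Phi''(0)=3m_2-1-\frac1\gamma\Big(3m_2-\frac{m_4}{m_2}\Big)=\frac1\gamma\Big(3\beta m_2+\frac{m_4}{m_2}\Big)-1.
\end{equation}
For small $T$ this is negative, by Theorem \ref{thm:quartic} and Step 2. Since $m_2\le m_4/m_2$, relation \eqref{eq:sym} shows that $m_4/m_2\to\infty$ as $T\to\infty$. So $\Phi''(0)>0$ for large $T$.

\medskip\noindent
{\bf Step 4.} {\it It vanishes only once.}

Put $\tau=\sqrt{T/\gamma}$ and $u=b/(\gamma\tau)$. Then $m_2=\tau M(u)$ and $m_4/m_2=\tau N(u)$. If $\Phi''(0)=0$, then \eqref{eq:sym} and \eqref{eq:zero} give
\[
\tau(\gamma u-3\beta M)=\alpha-1,\qquad \tau(3\beta M+N)=\gamma.
\]
So $u$ solves \eqref{eq:uc}, and $T=\gamma^3/(3\beta M+N)^2$. Integration by parts gives $N=1/M-u$. The left side of \eqref{eq:uc} minus its right side therefore equals
\[
(\gamma^2-1)u+\frac1M-3\beta^2M-\alpha(3\beta M+N).
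\]
Both $M$ and $N$ decrease, because $-2M'$ and $-2N'$ are variances. This expression is thus strictly increasing in $u$. Hence \eqref{eq:uc} has exactly one solution, and $\epsilon_c/2$ is the only zero of $T\mapsto\Phi''(0)$. The last assertion follows from \eqref{eq:growth}.
\end{proof}

\begin{rem}
For these potentials, condition \eqref{eq:HT} reads $\beta<1/6$.
\end{rem}

\section{Interactions of arbitrary degree}
\subsection{The set of invariant measures for small noise}
The following proof uses the strategy of \cite{HT2,HT3,T13}: list the limit measures, then show that each of them is simple. Much of case (ii) is contained in those papers. We add the borderline case $V''(0)+\alpha=0$, and impose no restriction on the degrees or on the free energy.

\begin{thm}\label{thm:general}
Assume either (i) $\alpha\ge\theta$, or (ii) $V''$ and $F''$ are convex. Then \eqref{eq:sde} has exactly three invariant measures for all small $\epsilon$.
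\end{thm}
\begin{proof}
By Lemmas \ref{lem:compact} and \ref{lem:var} and Proposition \ref{prop:outlying}, it is enough to show that there is at most one limit measure other than $\delta_{\pm a}$, and that it is simple.

\medskip\noindent
{\bf Step 1.} {\it Case (i).}

Every $W_\mu$ is strictly convex. So a limit measure is a Dirac mass at a zero of $V'$, and only $\delta_0$ has to be examined. We use the notation of \eqref{eq:interp}, with $\mu_*=\delta_0$ and $I=\R$. By Lemma \ref{lem:compare}(b) we may assume $X_1\le X_2$. Then
\[
P'(x)=\int_0^1\int_{X_1(s)}^{X_2(s)}F''(x-y)\,dy\,ds.
\]
The polynomial $F''$ is at least $\alpha>0$, so $F''(x-y)\le CF''(y)$ for $|x|\le1$. Consequently $\|P\|\le CP'(0)$.

Let $X,X'$ be independent with law $\pi_s$. We have
\[
\Cov_{\pi_s}(V',P)=\frac12\E\Big[(X-X')^2\,\frac{V'(X)-V'(X')}{X-X'}\,\frac{P(X)-P(X')}{X-X'}\Big].
\]
The product of the two quotients differs from $V''(0)P'(0)$ by at most $\|P\|\,\omega(X,X')$. Here $\omega$ is a fixed continuous function of polynomial growth with $\omega(0,0)=0$. By Lemma \ref{lem:laplace}(a), $\E\,\omega(X,X')^2\to0$ uniformly in $s$. Since $\pi_s$ is log-concave, $\E(X-X')^4\le C(\Var X)^2$ with a universal constant \cite{Bor}. The Cauchy--Schwarz inequality now gives
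\[
\Cov_{\pi_s}(V',P)=\Var(X)\,P'(0)\big(V''(0)+o(1)\big)<0
\]
for small $T$, uniformly in $s$. By \eqref{eq:interp}, $\int V'd\mu_1\ne\int V'd\mu_2$. This contradicts Lemma \ref{lem:compact}.

\medskip\noindent
{\bf Step 2.} {\it Limit measures in case (ii).}

Now $\theta=-V''(0)$, so by Step 1 we may assume $V''(0)+\alpha<0$. Then $0$ does not minimize $W_{\delta_0}$, and the only Dirac limit measures are $\delta_{\pm a}$. Let $\mu_*$ be another limit measure, and let $W=W_{\mu_*}$. The function $W''$ is strictly convex, so it has at most two zeros, and $W$ has at most two global minimizers. Thus $\mu_*=p\delta_x+(1-p)\delta_y$, with $0<p<1$ and $\ell=x-y>0$. The relations $W'(x)=W'(y)=0$ and $W(x)=W(y)$ read
\[
V'(x)=-(1-p)F'(\ell),\quad V'(y)=pF'(\ell),\quad V(x)-V(y)=(2p-1)F(\ell).
\]
The signs of $V'$ force $-a<y<0<x<a$. By reflection we may assume $c=(x+y)/2\ge0$. Since $V$ decreases on $[0,a]$, we have $V(x)\le V(y)$, so $p\le1/2$.

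The function $t\mapsto V(c+t)-V(c-t)$ vanishes at $0$. It is convex on $\R_+$, because $V''$ is even and nondecreasing on $\R_+$. Its value at $\ell/2$ is thus at most $\ell/2$ times its derivative there, that is,
\[
(2p-1)F(\ell)\le(2p-1)\,\frac\ell2F'(\ell).
\]
By \eqref{eq:trap}, $p\ge1/2$. Hence $p=1/2$ and $x=-y=x_0$, where $x_0$ is a positive zero of $t\mapsto V'(t)+\frac12F'(2t)$. This function is strictly convex on $\R_+$ and vanishes at $0$. So $x_0$ is unique.

\medskip\noindent
{\bf Step 3.} {\it The limit measure $\frac12(\delta_{x_0}+\delta_{-x_0})$ is simple.}

The even and strictly convex function $W''$ has integral zero on $[-x_0,x_0]$. Therefore
\[
w:=W''(x_0)=V''(x_0)+\tfrac12\big(\alpha+F''(\ell)\big)>0.
\]
We use \eqref{eq:response} on both half-lines, writing $\pi_s^\pm$ for $\pi_s^{\R_\pm}$. Let $p_i=\mu_i(\R_+)$, which tends to $1/2$, and let $\eta=\|P\|+|p_1-p_2|$. Along a subsequence,
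\[
\frac{P-P(0)}{\eta}\to Q,\qquad\frac{p_1-p_2}{\eta}\to q,\qquad\text{with }\|Q\|+|q|=1.
\]
Differentiating in $s$ the logarithms of the two normalizing constants, we get
\[
T\Big(\log\frac{p_1}{1-p_1}-\log\frac{p_2}{1-p_2}\Big)=-\int_0^1\!\!\int P\,d(\pi_s^+-\pi_s^-)\,ds.
\]
The left side is $o(\eta)$, so $Q(x_0)=Q(-x_0)$. Next,
\[
\mu_1-\mu_2=(p_1-p_2)(\pi_1^+-\pi_1^-)+p_2(\pi_1^+-\pi_0^+)+(1-p_2)(\pi_1^--\pi_0^-).
\]
We integrate $F'(x-\cdot)$ and divide by $\eta$. With $\xi_\pm=-Q'(\pm x_0)/w$, the limit is
\begin{equation}\label{eq:Q}
Q'(x)=q\big(F'(x-x_0)-F'(x+x_0)\big)-\frac{\xi_+}2F''(x-x_0)-\frac{\xi_-}2F''(x+x_0).
\end{equation}
At $x=\pm x_0$ this reads $w\xi_\pm=qF'(\ell)+\frac12\alpha\xi_\pm+\frac12F''(\ell)\xi_\mp$. As $F''(\ell)\ge\alpha$, subtraction gives $\xi_+=\xi_-=:\xi$. Together with the integral of \eqref{eq:Q} over $[-x_0,x_0]$, we obtain the system
\[
V''(x_0)\,\xi-F'(\ell)\,q=0,\qquad F'(\ell)\,\xi+2F(\ell)\,q=0.
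\]
By convexity of $V'$ on $\R_+$, we have $V''(x_0)\ge V'(x_0)/x_0=-F'(\ell)/\ell$. So the determinant is at least $F'(\ell)\big(F'(\ell)-2F(\ell)/\ell\big)$, which is positive by \eqref{eq:trap}. Hence $\xi=q=0$, and $Q'=0$ by \eqref{eq:Q}. This contradicts $\|Q\|+|q|=1$.
\end{proof}

\subsection{Non uniqueness of symmetric invariant measures}
We now show that both convexity assumptions in Theorem \ref{thm:general}(ii) are needed, and that Theorem \ref{thm:quartic} fails in degree six. In both examples the two measures $\mu_T^\pm$ are present as well. The first construction is inspired by the stationary sums of Dirac masses which Fellner and Raoul \cite{FR} found for aggregation equations with a smoothed Newtonian repulsion.

\begin{thm}\label{thm:many}
\begin{enumerate}
\item[(a)] Let $V(x)=\frac{x^4}4-\frac{x^2}2$ and $N\ge1$. There is an $F$ satisfying (F-1) and (F-2) such that \eqref{eq:sde} has at least $N$ symmetric invariant measures for all small $\epsilon$.
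\item[(b)] Let $F(x)=x^6$. There is a $V$ satisfying (V-1)--(V-4) such that \eqref{eq:sde} has at least two symmetric invariant measures for all small $\epsilon$.
\end{enumerate}
\end{thm}
\begin{proof}[Proof of (a)]
Choose $D\in(0,1)$ such that $(1/D,2/D)$ contains at least $N$ integers. Let $K(x)=x^2/(2D)$ for $|x|\le D$, and $K(x)=|x|-D/2$ otherwise. We first study
\[
\cE_*(\mu)=\frac12\int x^2\,d\mu-\frac12\iint K(x-y)\,\mu(dx)\mu(dy).
\]
For an integer $k\in(1/D,2/D)$, put $p=1/k\in(D/2,D)$. Let $\rho_k$ be the uniform law on the points $c_i=(2i-1-k)p$, $1\le i\le k$. Fix $0<r<p-D/2$ and let $J_i=[c_i-r,c_i+r]$. Each $J_i$ has length less than $D$, and distinct ones are more than $D$ apart. We claim that $\rho_k$ is a strict local minimizer of $\cE_*$.

\medskip\noindent
{\bf Step 1.} {\it Measures carried by $\bigcup J_i$.}

Let $\mu$ give mass $p_i\in(D/2,D)$ to $J_i$, with conditional mean $x_i$ and conditional variance $v_i$, where $\sum p_i=1$. Put $e_i=\sum_{j<i}p_j-\sum_{j>i}p_j$. Then
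\[
\frac12\iint K=\sum_i\frac{p_i^2v_i}{2D}+\sum_ip_ix_ie_i-\frac D4\Big(1-\sum_ip_i^2\Big).
\]
The $e_i$ are the averages of $2t-1$ over consecutive subintervals of $[0,1]$ of lengths $p_i$. So $\sum p_ie_i^2=\frac13(1-\sum p_i^3)$, and
\[
\cE_*(\mu)=\frac D4-\frac16+\sum_i\Big(\frac{p_i^3}6-\frac{Dp_i^2}4\Big)+\frac12\sum_ip_i\Big((x_i-e_i)^2+\Big(1-\frac{p_i}D\Big)v_i\Big).
\]
The function $t^3/6-Dt^2/4$ is strictly convex for $t>D/2$. Hence the minimum is reached only for $p_i=p$, $v_i=0$ and $x_i=e_i=c_i$, that is, for $\mu=\rho_k$.

\medskip\noindent
{\bf Step 2.} {\it Arbitrary measures near $\rho_k$.}

Write $U_\mu(x)=x^2/2-K\ast\mu(x)$ and $U=U_{\rho_k}$. Then $U'(c_i)=0$, and almost everywhere
\[
U''(x)=1-\frac pD\,\#\{j:|x-c_j|<D\}.
\]
On $[c_i,c_{i+1}]$, the function $U''$ is symmetric about the midpoint. It is negative on a central interval and positive elsewhere. Outside $[c_1,c_k]$ it is positive. Thus the global minimizers of $U$ are exactly the $c_i$, and $U\ge\min U+c$ outside $\bigcup J_i$ for some $c>0$.

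Given $\mu$ with a finite second moment, obtain $\mu'$ by moving the mass lying outside $\bigcup J_i$ to the nearest $c_i$. Then $\dist(\mu',\rho_k)\le2\dist(\mu,\rho_k)$. Since $K$ is $1$-Lipschitz, $|U_{(\mu+\mu')/2}-U|\le2\dist(\mu,\rho_k)$. Therefore
\[
\cE_*(\mu)-\cE_*(\mu')=\int U_{(\mu+\mu')/2}\,d(\mu-\mu')\ge\big(c-4\dist(\mu,\rho_k)\big)\,\mu\Big(\R\setminus\bigcup J_i\Big).
\]
For $\mu$ close to $\rho_k$, Step 1 applies to $\mu'$, and the claim follows.

\medskip\noindent
{\bf Step 3.} {\it Polynomial potentials.}

The sublevel sets of $\cE_*$ are compact in $\mathcal P_1$. So there are $R,\eta>0$ such that the balls of radius $R$ around the $\rho_k$ are disjoint, and $\cE_*\ge\cE_*(\rho_k)+\eta$ on the corresponding spheres. On symmetric laws, $\cE_*$ is the energy associated with
\[
V_*(x)=-\frac12\Big(\frac1D-1\Big)x^2,\qquad F_*(x)=\frac{x^2}{2D}-K(x).
\]
Note that $F_*''=D^{-1}\mathbf 1_{\{|x|>D\}}$.

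Take a smooth nondecreasing function $H$ on $[0,4]$ such that $H(x^2)-F_*''(x)$ is bounded below on $[0,2]$ by a positive constant and has integral less than $\eta/2$. Approximating $\sqrt{H'}$ uniformly by a polynomial, we may assume that $H$ is a polynomial, nondecreasing on all of $\R$. Define $F$ by $F''(x)=H(x^2)$ and $F(0)=F'(0)=0$. Then $F$ satisfies (F-1) and (F-2). Moreover $F\ge F_*$ on $\R$, and $F\le F_*+\eta$ on $[-2,2]$.

Take $V=V_*+\eta x^4/4$. On symmetric laws $\cE\ge\cE_*$, while $\cE(\rho_k)<\cE_*(\rho_k)+\eta$. Lemma \ref{lem:var}(c) gives a symmetric invariant measure in each ball. Finally, scaling turns $V$ into $\frac{x^4}4-\frac{x^2}2$.
\end{proof}

\begin{proof}[Proof of (b)]
We identify a symmetric law with the law of $s=x^2$. Let $\rho_1=\delta_2$ and $\rho_2=\frac9{16}\delta_1+\frac7{16}\delta_3$. Their supports are the zero sets of $\omega_1=(s-2)^2$ and $\omega_2=(s-1)(s-3)$. Up to additive constants, $F\ast\rho_1$ and $F\ast\rho_2$ are
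\[
P_1=s^3+30s^2+60s,\qquad P_2=s^3+\frac{225}8s^2+\frac{135}2s-\frac{105}{16}.
\]
We have $P_1-P_2=\frac{15}8\big((s-2)^2-\frac12\big)$. So $P_i$ is the smaller of the two near the support of $\rho_i$. Since $-\min(P_1,P_2)$ is strictly decreasing on $\R_+$, we can choose a smooth function $v$ on $\R_+$ such that:
\begin{itemize}
\item $v=-P_i+3\omega_i^2$ on an open neighborhood $O_i$ of the support of $\rho_i$;
\item $v>-\min(P_1,P_2)$ outside $\{1,2,3\}$;
\item $v'<0$ on $[0,4)$, $v'(4)=0$, $v''>0$ on $[4,\infty)$, and $v(s)=s^4$ for large $s$.
\end{itemize}
Then $V(x)=v(x^2)-v(0)$ satisfies (V-1)--(V-4). Moreover $v+P_i\ge c\,\omega_i^2$ outside $O_i$, for some $c>0$.

Let $\mu$ be symmetric with finite energy. Its interaction energy is $\int s^3d\mu+15\int s\,d\mu\int s^2d\mu$. Put $b=\int s\,d(\mu-\rho_i)$ and $e=\int\omega_i\,d\mu$. Then $\int s^2d(\mu-\rho_i)=4b+e$, and
\[
\cE(\mu)-\cE(\rho_i)=\int(v+P_i)\,d\mu+60\Big(b+\frac e8\Big)^2-\frac{15}{16}e^2.
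\]
If $\mu$ is so close to $\rho_i$ that $\mu(O_i^c)\le c/3$, then
\[
e^2\le2\int_{O_i}\omega_i^2\,d\mu+2\mu(O_i^c)\int_{O_i^c}\omega_i^2\,d\mu\le\frac23\int(v+P_i)\,d\mu.
\]
Hence $\cE(\mu)\ge\cE(\rho_i)$. Equality requires that $\mu$ be carried by the support of $\rho_i$ and that $b=0$, which means $\mu=\rho_i$. So Lemma \ref{lem:var}(c) applies around both $\rho_1$ and $\rho_2$, for any small radius.
\end{proof}

\subsection{Alternation of uniqueness and non uniqueness}
When the confinement is weak, the number of invariant measures can be read off the equilibrium without confinement.

\begin{lem}\label{lem:weak}
Assume $\alpha>0$ and fix $T>0$. There is a unique centered law $\nu$ with density proportional to $e^{-F\ast\nu/T}$, and it is symmetric. Let $V$ be a polynomial satisfying (V-1)--(V-4), with $V''$ convex. For all small $\lambda>0$, the pair $(\lambda V,F)$ has exactly one invariant measure if $\int V''d\nu>0$, and exactly three if $\int V''d\nu<0$.
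\end{lem}
\begin{proof}
{\bf Step 1.} {\it Limits as $\lambda\to0$.}

Let $X$ have an invariant law with mean $m$, and let $Y=X-m$. We use \eqref{eq:ibp} with $f(x)=(x-m)^{2k-1}$. The interaction term is at least $\alpha\E Y^{2k}$. Since $\E V'(X)=0$ and $V'(x)+\theta x$ is nondecreasing,
\[
\E[f(X)V'(X)]=\Cov\big(f(X),V'(X)\big)\ge-\theta\,\E Y^{2k}.
\]
Therefore $(\alpha-\lambda\theta)\E Y^{2k}\le(2k-1)T\,\E Y^{2k-2}$, and the central moments are bounded for small $\lambda$. The relation $\E V'(m+Y)=0$ is a polynomial equation in $m$, with fixed leading coefficient and bounded other coefficients. So $m$ is bounded too.

Thus any sequence of invariant measures with $\lambda\to0$ has a subsequence $\Rightarrow\mu_*$. The second derivatives of their potentials are eventually at least $\alpha/2$, so dominated convergence gives $\mu_*\propto e^{-F\ast\mu_*/T}$. By Lemma \ref{lem:compare}(a) with $V=0$, any two solutions of this equation are translates of each other. This proves the assertions about $\nu$, and shows that $\mu_*$ is the translate of $\nu$ by a zero $m$ of $V'\ast\nu$.

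The function $V'\ast\nu$ is odd, strictly convex on $\R_+$, and tends to $+\infty$ at $+\infty$. It has one zero if $\int V''d\nu>0$ and three if $\int V''d\nu<0$. In both cases its derivative is nonzero at each zero.

\medskip\noindent
{\bf Step 2.} {\it Upper bound.}

Suppose that two distinct invariant measures converge to the same $\mu_*$. Their quantile functions $X_1,X_2$ converge to that of $\mu_*$ in every $L^p$ with $p<\infty$. By Lemma \ref{lem:compare}(a), $\alpha\Var(\xi)\le\lambda\theta\|\xi\|_2^2$. Up to exchanging the measures, $\xi/\|\xi\|_2\to1$ in $L^2$. Hence
\[
0=\int_0^1\frac{V'(X_1)-V'(X_2)}{\|\xi\|_2}=\int_0^1\frac{\xi}{\|\xi\|_2}\int_0^1V''(X_2+t\xi)\,dt\ \longrightarrow\ V''\ast\nu(m)\ne0.
\]
This contradiction bounds the number of invariant measures by the number of zeros of $V'\ast\nu$.

\medskip\noindent
{\bf Step 3.} {\it Lower bound.}

A symmetric invariant measure always exists. Suppose that $\int V''d\nu<0$. For small $\lambda$, every symmetric invariant measure $\mu$ satisfies $\int V''d\mu<0$, by Step 1. A small translation then lowers its free energy. So the global minimizer of Lemma \ref{lem:var}(a) is not symmetric. With its reflection, it provides two more invariant measures.
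\end{proof}

It remains to make $\int V''d\nu$ oscillate with $T$. Stronger noise spreads the bulk of $\nu$. If $F$ grows fast, this increases the attraction on distant particles so much that high moments of $\nu$ decrease.

\begin{thm}\label{thm:pattern}
Let $S_1$ and $S_3$ be disjoint finite subsets of $(0,\infty)$. There are polynomials $V$ and $F$ satisfying the main assumptions such that \eqref{eq:sde} has exactly one invariant measure for each $\epsilon\in S_1$, and exactly three for each $\epsilon\in S_3$. All their coefficients are nonnegative, except that of $x^2$ in $V$. In particular $V''$ and $F''$ are convex.
\end{thm}
\begin{proof}
By scaling, we may regard $S_1$ and $S_3$ as sets of values of $T$ contained in $(2,\infty)$. We may also assume that $S_1$ is not empty. For $L>0$ and $n\ge2$, put $\eta=L^2e^{-L}$ and
\[
F_{L,n}(x)=\frac{x^2}2+\eta\sum_{j=1}^n\frac{x^{2j}}{(2j)!}.
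\]
Let $\nu_{T,L,n}$ be the corresponding law of Lemma \ref{lem:weak}.

\medskip\noindent
{\bf Step 1.} {\it The limit $n\to\infty$.}

The density of $\nu_{T,L,n}$ with respect to the Gaussian law $\mathcal N(0,T)$ is a nonincreasing function of $|x|$. So the integral of a nondecreasing function of $|x|$, such as $e^{2|x|}$, is at most its Gaussian integral. We may therefore pass to the limit in the equation defining $\nu_{T,L,n}$. Every weak limit point $\nu$ is symmetric and satisfies
\[
\nu(dx)\propto\exp\Big[-\frac1T\Big(\frac{x^2}2+\eta\,c\cosh x\Big)\Big]dx,\qquad c=\int\cosh x\,\nu(dx).
\]
The last integral decreases when $c$ increases, so this system has only one solution $(\nu_{T,L},c_{T,L})$. Thus $\nu_{T,L,n}\Rightarrow\nu_{T,L}$. Moreover $c_{T,L}\le e^{T/2}$. Since $\eta\to0$ as $L\to\infty$, dominated convergence gives $c_{T,L}\to e^{T/2}$. The normalizing constant $Z_{T,L}$ tends to $\sqrt{2\pi T}$.

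\medskip\noindent
{\bf Step 2.} {\it High moments.}

Fix $\kappa>0$ and let $k=2\lceil\kappa L^3/4\rceil$. The substitution $x=L+t$ gives
\[
\int\Big(\frac xL\Big)^k d\nu_{T,L}=\frac2{Z_{T,L}}\int_{-L}^\infty e^{L^2\varphi_L(t)/2}\,dt,
\]
where
\[
\varphi_L(t)=\frac{2k}{L^2}\log\Big(1+\frac tL\Big)-\frac1T\Big(1+\frac tL\Big)^2-\frac{c_{T,L}}T\big(e^t+e^{-2L-t}\big).
\]
These concave functions converge locally uniformly to $\kappa t-1/T-e^{t+T/2}/T$. By Lemma \ref{lem:concave},
\[
\lim_{L\to\infty}\frac2{L^2}\log\int\Big(\frac xL\Big)^kd\nu_{T,L}=\kappa\Big(\log(\kappa T)-1-\frac T2\Big)-\frac1T.
\]
The right side is strictly concave in $T$. Given $\tau>2$, its maximum is reached at $T=\tau$ if we choose $\kappa=2/(\tau(\tau-2))$. Denote by $k_\tau$ the corresponding even integer. For every $T\ne\tau$, we obtain
\[
\lim_{L\to\infty}\frac{\int x^{k_\tau}d\nu_{T,L}}{\int x^{k_\tau}d\nu_{\tau,L}}=0.
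\]

\medskip\noindent
{\bf Step 3.} {\it Choice of the potentials.}

We fix $L$ large, and then $n$ large. Write $F=F_{L,n}$ and $\nu_T=\nu_{T,L,n}$. By Steps 1 and 2 we can ensure that
\[
\sum_{\tau\in S_1}\frac{\int x^{k_\tau}d\nu_T}{\int x^{k_\tau}d\nu_\tau}<\frac12\qquad\text{for all }T\in S_3.
\]
Define $V_0$ by $V_0(0)=V_0'(0)=0$ and
\[
V_0''(x)=-\frac12+\sum_{\tau\in S_1}\frac{x^{k_\tau}}{\int y^{k_\tau}\nu_\tau(dy)}.
\]
On $(0,\infty)$, the ratio $V_0'(x)/x$ increases from $-1/2$ to $\infty$ and is smaller than $V_0''(x)$. So $V_0$ satisfies (V-1)--(V-4). We have $\int V_0''d\nu_T\ge1/2$ for $T\in S_1$, and $\int V_0''d\nu_T<0$ for $T\in S_3$. By Lemma \ref{lem:weak}, the potential $V=\lambda V_0$ has the required property for small $\lambda$.
\end{proof}

\appendix
\section{Appendix}
We prove here the two forms of Laplace's method used above.

\begin{lem}\label{lem:laplace}
Let $T_j\to0$ and $\nu_j\Rightarrow\nu$. Let $I$ be $\R$ or a closed half-line, and let $\pi_j$ be $G_{T_j}(\nu_j)$ conditioned on $I$.
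\begin{enumerate}
\item[(a)] Each moment of $\pi_j$ is bounded, and every limit point is carried by the minimizers of $W_\nu$ on $I$.
\item[(b)] Suppose that there is a unique minimizer $x_*$, interior to $I$, with $W_\nu''(x_*)>0$. Then for all polynomials $f$ and $g$,
\[
\frac1{T_j}\Cov_{\pi_j}(f,g)\longrightarrow\frac{f'(x_*)g'(x_*)}{W_\nu''(x_*)}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
The functions $W_j=W_{\nu_j}$ converge to $W_\nu$ locally in $\mathcal C^2$, and $W_j''\ge V''$. So $W_j(x)\ge x^2-C$ uniformly in $j$. Let $w=\min_IW_\nu$, and let $O$ be a bounded open neighborhood of the set of minimizers. There is $c>0$ such that, for large $j$, we have $W_j\ge w+2c(1+x^2)$ on $I\setminus O$, and $W_j\le w+c$ on a fixed subinterval of $I$. Hence $\int_{I\setminus O}|x|^kd\pi_j\to0$ for every $k\ge0$. This proves (a).

In case (b), let $x_j$ minimize $W_j$ on $I$. Then $x_j\to x_*$, and $W_j''$ is bounded below by a positive constant near $x_*$. With the preceding bound, this gives $W_j(x)-W_j(x_j)\ge c'(x-x_j)^2$ on $I$, for some $c'>0$ and all large $j$. By dominated convergence, the law of $(x-x_j)/\sqrt{T_j}$ under $\pi_j$ converges with all its moments to $\mathcal N(0,1/W_\nu''(x_*))$. It remains to expand $f$ and $g$ at $x_j$.
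\end{proof}

\begin{lem}\label{lem:concave}
Let $\varphi_L:\R\to[-\infty,\infty)$ be concave functions converging locally uniformly to a finite function $\varphi$, with $\varphi(t)\to-\infty$ as $|t|\to\infty$. If $\lambda_L\to\infty$, then
\[
\frac1{\lambda_L}\log\int e^{\lambda_L\varphi_L(t)}\,dt\longrightarrow\max\varphi.
\]
\end{lem}
\begin{proof}
Choose $R$ such that $\varphi(\pm R)<\varphi(0)-1$. For large $L$, concavity gives $\varphi_L(t)\le\varphi_L(0)-|t|/R$ whenever $|t|\ge R$. So this region does not affect the limit. On $[-R,R]$, which contains the maximizers of $\varphi$, the result follows from uniform convergence.
\end{proof}

\end{document}
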